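# Club guessing with growing cofinalities can fail at $\aleph_{\omega+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisworth and Shelah asked whether clubs in $\mu^+$, for $\mu$ singular of countable cofinality, can always be guessed by ladders whose points have cofinalities increasing to $\mu$. We show that ZFC does not prove this. From a supercompact cardinal we obtain a model in which no such guessing exists anywhere on $\aleph_{\omega+1}$. In the same model Galvin's property fails strongly at $\aleph_{\omega+1}$, which answers a question of Benhamou, Garti and Poveda. Without large cardinals, the guessing can fail on a stationary set while GCH holds.

## 1. Introduction

Throughout, $\mu$ is a singular cardinal of cofinality $\omega$, $\lambda=\mu^+$, and $S^\lambda_\omega=\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$. Call $Y\subseteq\lambda$ **rich** if $\sup\{\operatorname{cf}\beta:\beta\in Y\}=\mu$.

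A **nice ladder** on $\delta$ is a cofinal subset of $\delta$ of order type $\omega$ along which the cofinalities strictly increase to $\mu$. A stationary $S\subseteq S^\lambda_\omega$ **carries a nice club-guessing sequence** if there are nice ladders $C_\delta$, for all but nonstationarily many $\delta\in S$, such that every club of $\lambda$ contains $C_\delta$ for stationarily many $\delta$.

**Question 1** (Eisworth–Shelah [ES, Question 2.4]). Does every stationary $S\subseteq S^\lambda_\omega$ carry a nice club-guessing sequence?

See also [R, Question 11] and [IR, §1.1]. The best previous results are the following.

- Shelah's club guessing, as proved in [GS, Proposition 3], gives ladders whose points have cofinality above $\aleph_1$. The method works for any fixed bound below $\mu$.
- For singular cardinals of uncountable cofinality, the analogous question has a positive answer in ZFC ([Sh2], with a corrected proof in [ES, Theorem 2]).
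- For countable cofinality, ZFC gives substitutes in which the guessing sets may have size $\mu$ [ES, E]. Also, $\diamondsuit(S)$ gives a positive answer for $S$.
- On the negative side, $\diamondsuit(S)$ can fail under GCH [Sh1], and Džamonja and Shelah [DS, Theorem 2.1] obtained a failure of guessing for unbounded sets. Neither result concerns the guessing of clubs.

Our second problem concerns intersections of clubs. Galvin's property **fails strongly** at $\kappa^+$ if there is a family of $\kappa^{++}$ clubs of $\kappa^+$ such that any $\kappa^+$ of them have intersection of size less than $\kappa$. Abraham and Shelah [AS] forced this for regular $\kappa$. For strong limit singular $\kappa$, including $\aleph_\omega$, Benhamou, Garti and Poveda [BGP] obtained the weaker conclusion that these intersections contain no club.

**Question 2** ([BGP, §1]). Does ZFC prove that Galvin's property does not fail strongly at the successor of a strong limit singular cardinal?

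We know of no earlier answer to either question. We answer both negatively.

**Theorem A.** If there is a supercompact cardinal, then in some forcing extension $\aleph_\omega$ is a strong limit and there are clubs $\langle E_\xi:\xi<\aleph_{\omega+2}\rangle$ of $\aleph_{\omega+1}$ such that every rich set is contained in $E_\xi$ for at most $\aleph_\omega$ many $\xi$.

The bound is optimal, since the intersection of $\aleph_\omega$ clubs is a club and hence rich.

**Corollary.** In this model, with $\mu=\aleph_\omega$:

1. For every family of at most $\lambda$ rich sets, some club contains none of them. In particular, no stationary set carries a nice club-guessing sequence, and there is no club-guessing sequence of closed sets of order type at least $\mu$.
2. For every family $\mathcal F\subseteq[\lambda]^{<\mu}$ of size at most $\lambda$, there is a club $E$ such that $X\cap E$ is not rich for any $X\in\mathcal F$.
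3. Galvin's property fails strongly at $\lambda$.

*Proof.* A closed set of order type at least $\mu$ is rich, since its $\theta$-th element has cofinality $\theta$ for each regular $\theta<\mu$. For (1), at most $\lambda$ of the $E_\xi$ contain a member of the family. For (2), apply (1) to the countable rich subsets of members of $\mathcal F$. There are at most $\lambda$ of these because $\mu$ is a strong limit. For (3), each club is listed at most $\mu$ times, so $\mu^{++}$ distinct clubs are listed. The intersection of any $\lambda$ of them is closed and not rich, so it has order type less than $\mu$. ∎

**Theorem B.** Assume GCH, and let $\mu$ be any singular cardinal of cofinality $\omega$. There is a forcing that preserves cofinalities and GCH and adds a stationary $S\subseteq S^\lambda_\omega$ carrying no nice club-guessing sequence.

Since $\diamondsuit(S)$ holds in $L$ for every stationary $S$, Question 1 is independent of ZFC, assuming only that ZFC is consistent. The total failure in Theorem A does require large cardinals.

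**Proposition C.** If $0^\#$ does not exist, then $S^\lambda_\omega$ carries a nice club-guessing sequence.

**Method.** Gitik and Shelah [GS, Lemma 3] refute a strong form of club guessing by comparing cofinalities. The guessed points have large cofinality, whereas the first common limit points of a few clubs have small cofinality. An invariant of our forcing resembles this obstruction. Suppose closed sets are built in at most $\kappa$ turns, each turn extending one set above everything built so far. Then the sets meet only at limits of turns, hence only in points of cofinality at most $\kappa$. A point of larger cofinality therefore identifies the set it belongs to.

For Theorem A we build this invariant into a version of the long-extender forcing of Gitik and Magidor [GM], with measures in the style of Merimovich [M]. Interleaving collapses in that forcing is due to Gitik; see [PRS, §4]. Theorem B uses trees of conditions, as in [Sh1]. We prove everything we need about our posets.

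## 2. Preliminaries

Stronger conditions are smaller. A poset is *$\theta$-closed* if decreasing sequences of length less than $\theta$ have lower bounds. Let $\mathbb K$ be the set of closed bounded subsets of $\lambda$, including $\emptyset$, ordered by end-extension. An indexed family of members of $\mathbb K$ is **$\kappa$-separated** if no ordinal of cofinality greater than $\kappa$ belongs to two members with different indices.

**Lemma 1.** Let $\eta<\lambda$ be a limit ordinal and let $\langle e_i:i<\eta\rangle$ be decreasing in $\mathbb K$. The closure $e$ of $\bigcup_i e_i$ is a lower bound, and any point of $e\setminus\bigcup_i e_i$ has cofinality $\operatorname{cf}\eta$. Hence, if $\operatorname{cf}\eta\le\kappa$, taking these lower bounds in each index preserves $\kappa$-separation.

*Proof.* The only possible new point is $\sup_i\max e_i$. It is new only if the nondecreasing sequence $\langle\max e_i\rangle$ is not eventually constant, and then it has cofinality $\operatorname{cf}\eta$. ∎

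## 3. Proof of Theorem A

### 3.1. Measures

We use only the following hypothesis: $\Lambda$ is inaccessible, and there are $\kappa_0<\kappa_1<\dots<\Lambda$ and elementary embeddings
$$j_n:V_{\kappa_n+1}\to V_{\Lambda+1}$$
with critical point $\kappa_n$.

This holds if $\Lambda$ is supercompact. Indeed, if $j:V\to M$ witnesses $2^\Lambda$-supercompactness, then $j\restriction V_{\Lambda+1}\in M$. By elementarity, such critical points are unbounded in $\Lambda$.

Each $\kappa_n$ is inaccessible, and $j_n(\kappa_n)=\Lambda$. Put
$$\kappa_{-1}=\omega,\qquad \mu=\sup_n\kappa_n,\qquad \lambda=\mu^+,\qquad \mathbb L_n=\operatorname{Col}(\kappa_{n-1}^+,{<}\kappa_n).$$

For $a\in[\Lambda]^{<\kappa_n}$, let $I_n(a)$ be the set of strictly increasing maps $a\to\kappa_n$. It has size at most $\kappa_n$. Let $\pi_a$ be the increasing enumeration of $a$. For $A\subseteq I_n(a)$ and $h:A\to V_{\kappa_n}$, put $\bar A=\{\nu\circ\pi_a:\nu\in A\}$ and $\bar h(\nu\circ\pi_a)=h(\nu)$. Both $\bar A$ and $\bar h$ belong to $V_{\kappa_n+1}$. Define
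$$A\in U_n(a)\iff\pi_a\in j_n(\bar A),$$
and for such $A$ put $[h]_n=j_n(\bar h)(\pi_a)$.

If $a\subseteq b$, then $\pi_a=\pi_b\circ\sigma$ for some $\sigma\in V_{\kappa_n}$, and $j_n$ fixes $\sigma$. Together with elementarity, this gives the following.

- **(U1)** $U_n(a)$ is a $\kappa_n$-complete ultrafilter. Functions that agree on a measure one set have the same value $[\,\cdot\,]_n$.
- **(U2)** If $a\subseteq b$ and $A\in U_n(a)$, then $\{\nu\in I_n(b):\nu\restriction a\in A\}\in U_n(b)$, and $[\nu\mapsto h(\nu\restriction a)]_n=[h]_n$.
- **(U3)** If $\xi\in a$, then $[\nu\mapsto\nu(\xi)]_n=\xi$.
- **(U4)** If $H,H'$ map sets in $U_n(a)$ into $\mathbb L_n$, then $[H]_n,[H']_n\in\operatorname{Col}(\kappa_{n-1}^+,{<}\Lambda)$. If these are compatible, then $H(\nu)$ and $H'(\nu)$ are compatible for almost all $\nu$.

### 3.2. The forcing

Let $\mathbb C_n$ consist of the partial functions $f:\Lambda\to\kappa_n\times\mathbb K$ of size at most $\mu$. An extension may enlarge the domain and end-extend second coordinates, but it keeps first coordinates. This poset is $\lambda$-closed.

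Let $\mathbb Q_n$ consist of the tuples $c=(f,a,A,F,H)$ such that:

- $f\in\mathbb C_n$, $a\in[\Lambda]^{<\kappa_n}$, and $a\cap\operatorname{dom}f=\emptyset$;
- $A\in U_n(a)$ and $H:A\to\mathbb L_n$;
- $F:a\times\kappa_n\to\mathbb K$, and for each $\xi\in a$ the family $\langle F(\xi,\tau):\tau<\kappa_n\rangle$ is $\kappa_n$-separated.

Put $c'\le c$ if:

- $f'\le f$ and $a'\supseteq a$;
- $F'(\xi,\tau)$ end-extends $F(\xi,\tau)$ for all $\xi\in a$ and $\tau<\kappa_n$;
- every $\nu\in A'$ satisfies $\nu\restriction a\in A$ and $H'(\nu)\le H(\nu\restriction a)$.

For $\nu\in A$, define $c[\nu]=(H(\nu),g)\in\mathbb L_n\times\mathbb C_n$, where $g$ has domain $\operatorname{dom}f\cup a$, agrees with $f$ on $\operatorname{dom}f$, and satisfies
$$g(\xi)=\bigl(\nu(\xi),F(\xi,\nu(\xi))\bigr)\qquad(\xi\in a).$$
Thus $\nu(\xi)$ selects one of the candidate closed sets at $\xi$. Directly from the definitions,
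$$c'\le c\ \text{ and }\ \nu\in A'\quad\Longrightarrow\quad c'[\nu]\le c[\nu\restriction a].\tag{1}$$

The conditions of **length** $\ell$ form the full-support product
$$\mathbb P_\ell=\prod_{n<\ell}(\mathbb L_n\times\mathbb C_n)\times\prod_{n\ge\ell}\mathbb Q_n.$$
Its coordinatewise order is written $\le^*$ and called *direct extension*. We write $\ell(p)$ for the length of $p$, and $f_n^p,a_n^p,\dots$ for its components.

For $m\ge\ell(p)$ and $\vec\nu\in\prod_{\ell(p)\le n<m}A_n^p$, obtain $p[\vec\nu]\in\mathbb P_m$ by replacing $p_n$ with $p_n[\nu_n]$ for $\ell(p)\le n<m$. Our forcing is $\mathbb P=\bigcup_\ell\mathbb P_\ell$, ordered by
$$q\le p\iff q\le^*p[\vec\nu]\text{ for some, possibly empty, }\vec\nu.$$
This relation is transitive by (1).

Separating out the collapse coordinates, write $\mathbb P_\ell=\mathbb S_\ell\times\mathbb T_\ell$, where
$$\mathbb S_\ell=\prod_{n<\ell}\mathbb L_n,\qquad \mathbb T_\ell=\prod_{n<\ell}\mathbb C_n\times\prod_{n\ge\ell}\mathbb Q_n.$$
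Then $|\mathbb S_\ell|\le\kappa_{\ell-1}$. For $u\in\mathbb T_\ell$ and $\nu\in A^u_\ell$, the same replacement gives $u[\nu]\in\mathbb L_\ell\times\mathbb T_{\ell+1}$.

**Lemma 2.** $\mathbb Q_n$ is $\kappa_{n-1}^+$-closed. Hence $\mathbb T_\ell$ is $\kappa_{\ell-1}^+$-closed and $(\mathbb P_\ell,\le^*)$ is $\aleph_1$-closed.

*Proof.* Let $\langle(f^i,a^i,A^i,F^i,H^i):i<\eta\rangle$ be decreasing, with $\eta<\kappa_{n-1}^+$ a limit. Put
$$a=\bigcup_i a^i,\qquad A=\{\nu\in I_n(a):\forall i\ \nu\restriction a^i\in A^i\},\qquad H(\nu)=\bigcup_iH^i(\nu\restriction a^i).$$
Then $A\in U_n(a)$ by (U1) and (U2), and $H(\nu)\in\mathbb L_n$. Define $f$ on $\bigcup_i\operatorname{dom}f^i$, and $F$ on $a\times\kappa_n$, by taking closures of unions. The domain of $f$ is disjoint from $a$, and separation is preserved by Lemma 1. ∎

**Lemma 3.** $\mathbb P$ has the $\Lambda$-chain condition.

*Proof.* Let $d(p)\subseteq\Lambda$ be the union of all the sets $\operatorname{dom}f_n^p$, $a_n^p$, and $\{\gamma:\exists i\ (\gamma,i)\in\operatorname{dom}[H_n^p]_n\}$. It has size at most $\mu$.

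Given $\Lambda$ conditions, we may assume that they have the same length $\ell$ and the same $\mathbb S_\ell$-part, and that the sets $d(p)$ form a $\Delta$-system with root $d$. Since $\Lambda$ is inaccessible, two of them, $p$ and $q$, agree on all of
$$f_n\restriction d,\qquad a_n\cap d,\qquad F_n\restriction((a_n\cap d)\times\kappa_n),\qquad [H_n]_n\restriction(d\times\kappa_{n-1}^+).$$
Take the unions of their $f$-, $a$- and $F$-components. Disjointness and separation are preserved.

For $n\ge\ell$, let $A_n$ consist of those $\nu\in I_n(a_n^p\cup a_n^q)$ for which $H_n^p(\nu\restriction a_n^p)$ and $H_n^q(\nu\restriction a_n^q)$ are defined and compatible, and let $H_n(\nu)$ be their union. By (U2) and (U4), $A_n$ has measure one. This defines a common extension of $p$ and $q$. ∎

### 3.3. Fusion and the Prikry property

The next lemma builds the candidate closed sets in turns.

**Lemma 4.** If $O\subseteq\mathbb L_\ell\times\mathbb T_{\ell+1}$ is dense open, then
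$$\{u\in\mathbb T_\ell:u[\nu]\in O\text{ for all }\nu\in A_\ell^u\}$$
is dense open in $\mathbb T_\ell$.

*Proof.* Openness follows from (1). For density, write $\mathbb T_\ell=\mathbb Q_\ell\times\mathbb R$ and $\mathbb T_{\ell+1}=\mathbb C_\ell\times\mathbb R$. By Lemma 2, $\mathbb R$ is $\kappa_\ell^+$-closed.

Let $u=((f,a,A,F,H),r)$, and enumerate $A$ without repetition as $\langle\nu_i:i<\eta\rangle$, where $\eta\le\kappa_\ell$. Starting from $u_0=u$, we construct a decreasing sequence
$$u_i=((f_i,a,A,F_i,H),r_i)\qquad(i\le\eta)$$
and conditions $h_i\le H(\nu_i)$.

Given $u_i$, choose $\gamma<\lambda$ above all members of all the sets $F_i(\xi,\tau)$. Extend $u_i[\nu_i]$ by appending $\gamma$ to the closed set at each $\xi\in a$ in its $\mathbb C_\ell$-coordinate. Extend further to some $(h_i,g_i,r_{i+1})\in O$.

Let $f_{i+1}=g_i\restriction(\operatorname{dom}g_i\setminus a)$. For $\xi\in a$, let $F_{i+1}(\xi,\nu_i(\xi))$ be the second coordinate of $g_i(\xi)$, and leave all other values of $F_i$ unchanged. For each $\xi$ only one candidate has grown. Its new points are at least $\gamma$, so they belong to no other candidate at $\xi$. Thus separation is preserved.

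At a limit $i\le\eta$, take closures of unions in $f$ and $F$, and take a lower bound in $\mathbb R$. Since $\operatorname{cf}i\le\kappa_\ell$, separation is preserved by Lemma 1.

Finally, obtain $v$ from $u_\eta$ by replacing $H$ with $\nu_i\mapsto h_i$. Then $v\le u$, and $v[\nu_i]\le(h_i,g_i,r_{i+1})\in O$ for every $i$. ∎

**Lemma 5.** Let $O_k\subseteq\mathbb T_k$ be dense open for each $k\ge\ell$. Every $p\in\mathbb P_\ell$ has a direct extension $p^*$ such that each $q\le p^*$ has its $\mathbb T_{\ell(q)}$-part in $O_{\ell(q)}$.

*Proof.* Put $O_k^k=O_k$. For $n=k-1,\dots,\ell$, let $O_k^n\subseteq\mathbb T_n$ be the dense open set obtained by applying Lemma 4 to $\mathbb L_n\times O_k^{n+1}$. By Lemma 2, we can extend the $\mathbb T_\ell$-part of $p$ into $\bigcap_{k\ge\ell}O_k^\ell$. The resulting condition is as required. ∎

**Lemma 6.** Let $D\subseteq\mathbb P$ be open and let $p\in\mathbb P$. There is $p^*\le^*p$ such that either

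- (a) for some $m\ge\ell(p)$, every extension of $p^*$ of length $m$ is in $D$; or
- (b) no extension of $p^*$ is in $D$.

*Proof.* Let $D_m$ be the set of conditions of length at most $m$ all of whose extensions of length $m$ are in $D$. Call a condition *bad* if it has no direct extension in any $D_m$. Direct extensions of bad conditions are bad, and no bad condition is in $D$. If $p$ is not bad, (a) holds. So assume that $p$ is bad.

*Claim.* If $(s,u)\in\mathbb S_k\times\mathbb T_k$ is bad, there is $v\le u$ such that all extensions of $(s,v)$ of length $k+1$ are bad.

Let $O$ be the set of $w\in\mathbb L_k\times\mathbb T_{k+1}$ such that either $(s,w)$ is bad, or $(s',w)\in D_m$ for some $s'\le s$ and some $m$. This set is dense open. By Lemma 4, take $v\le u$ with $v[\nu]\in O$ for all $\nu\in A_k^v$.

If $(s,v[\nu])$ is bad for almost all $\nu$, shrink $A_k^v$ to these $\nu$, and we are done. Otherwise, since $|\mathbb S_k|<\kappa_k$, there is a single pair $(s',m)$ with $s'\le s$ and $(s',v[\nu])\in D_m$ for almost all $\nu$. Shrinking $A_k^v$ to these $\nu$ puts $(s',v)$ in $D_m$, contradicting the badness of $(s,u)$. This proves the claim.

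Let $O_k$ be the set of $u\in\mathbb T_k$ such that, for every $s\in\mathbb S_k$, one of the following holds:

- no $(s,v)$ with $v\le u$ is bad;
- all extensions of $(s,u)$ of length $k+1$ are bad.

For a fixed $s$, this requirement is dense open by the claim. Hence $O_k$ is dense open by Lemma 2.

Take $p^*\le^*p$ from Lemma 5. Its extensions of length $\ell(p)$ are bad. Suppose its extensions of length $k$ are bad. Every extension of length $k+1$ extends one of length $k$, which is bad and has its $\mathbb T_k$-part in $O_k$. So the extension of length $k+1$ is bad too. By induction, (b) holds. ∎

Alternative (a) persists when $m$ is increased or $p^*$ is directly extended. We record two consequences.

- **(P1)** If $\dot\beta$ names an ordinal, then every $p$ has a direct extension $p^*$ such that, for some $m$, each $p^*[\vec\nu]$ of length $m$ decides $\dot\beta$. These conditions are predense below $p^*$, and there are fewer than $\mu$ of them.
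- **(P2)** Every statement $\varphi$ is decided by a direct extension of any given condition.

For (P1), apply Lemma 6 to the dense open set of conditions deciding $\dot\beta$. For (P2), apply it to $\{q:q\Vdash\varphi\}$.

### 3.4. Cardinals

Let $G\subseteq\mathbb P$ be generic. The first $\ell$ collapse coordinates of the members of $G$ of length at least $\ell$ generate an $\mathbb S_\ell$-generic filter $G_\ell$.

**Lemma 7.** In $V[G]$, $\mu=\aleph_\omega$ is a strong limit, $\lambda=\aleph_{\omega+1}$, and $\Lambda$ is a regular cardinal above $\lambda$.

*Proof.* Suppose $\theta<\mu$ and $\langle W_\alpha:\alpha<\theta\rangle\in V$ is a sequence of open subsets of $\mathbb P$ such that every condition has a direct extension in each $W_\alpha$. We first show:

$(*)$ There are $\ell$ and $u\in\mathbb T_\ell$ such that $(s,u)\in G$ for all $s\in G_\ell$, and for each $\alpha<\theta$ some $s\in G_\ell$ satisfies $(s,u)\in W_\alpha$.

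Suppose $\kappa_{\ell-1}\ge\theta$. For each $\alpha$ and each $s\in\mathbb S_\ell$, the set $\{u:\exists s'\le s\ (s',u)\in W_\alpha\}$ is dense open in $\mathbb T_\ell$. By Lemma 2, the intersection of these sets is dense. So for some such $\ell$, $G$ contains a condition $(s_0,u)$ with $u$ in the intersection. Each set $\{s:(s,u)\in W_\alpha\}$ is then dense in $\mathbb S_\ell$, so it meets $G_\ell$. If $s\in G_\ell$, take a common extension in $G$ of $(s_0,u)$ and a condition witnessing $s\in G_\ell$. It extends $(s,u)$, so $(s,u)\in G$. This proves $(*)$.

Let $\dot x$ name a subset of $\theta$. By (P2), we may take $W_\alpha$ to be the set of conditions deciding $\alpha\in\dot x$. Then
$$\dot x^G=\{\alpha:\exists s\in G_\ell\ (s,u)\Vdash\alpha\in\dot x\}\in V[G_\ell].$$
So every bounded subset of $\mu$ lies in some $V[G_\ell]$.

The finite product of Lévy collapses $\mathbb S_\ell$ makes $\kappa_n=\aleph_{2n+2}$ for $n<\ell$. By Easton's lemma, every subset of $\kappa_n$ that it adds lies in $V[G_{n+1}]$. Therefore, in $V[G]$, we have $\kappa_n=\aleph_{2n+2}$ and $2^{\kappa_n}<\kappa_{n+1}$.

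Next let $\dot g$ name a function $\theta\to\lambda$. By (P1), we may take $W_\alpha$ to be the set of conditions $q$ for which there is $\gamma<\lambda$ with $q\Vdash\dot g(\alpha)<\gamma$. With $u$ as in $(*)$, choose in $V$ such a bound for every pair $(\alpha,s)$ with $(s,u)\in W_\alpha$. There are fewer than $\mu$ pairs, so $\dot g^G$ is bounded in $\lambda$. Since $\mu$ is singular, $\lambda$ remains regular.

Finally, $\Lambda$ remains regular by Lemma 3. ∎

### 3.5. The clubs

For $\xi<\Lambda$ and $n<\omega$, let
$$E_{\xi,n}=\bigcup\{e:\exists p\in G\ \exists\tau\ (n<\ell(p)\text{ and }f_n^p(\xi)=(\tau,e))\}.$$
The sets $e$ in this union are linearly ordered by end-extension, and by density their union is unbounded. So $E_{\xi,n}$ is a club of $\lambda$, and so is
$$E_\xi=\bigcap_nE_{\xi,n}.$$

Let $Z$ be the set of $\xi$ for which some $p\in G$ has $\xi\in a_n^p$ for all $n\ge\ell(p)$. This property of $p$ is inherited by its extensions.

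The set $Z$ is unbounded in $\Lambda$. Indeed, given $p$, take an arbitrarily large $\xi\notin d(p)$. For each $n\ge\ell(p)$, add $\xi$ to $a_n^p$, set $F_n(\xi,\tau)=\emptyset$ for all $\tau$, and pull back $A_n^p$ and $H_n^p$ by restriction. This gives an extension forcing $\xi\in Z$.

Thus $|Z|=\Lambda\ge\aleph_{\omega+2}$ in $V[G]$, and the next lemma completes the proof of Theorem A.

**Lemma 8.** In $V[G]$, each rich $Y\subseteq\lambda$ is contained in $E_\xi$ for at most $\mu$ many $\xi\in Z$.

*Proof.* Choose $\beta_n\in Y$ of cofinality greater than $\kappa_n$. Its cofinality in $V$ is then also greater than $\kappa_n$. Fix a name for this sequence such that each $\dot\beta_n$ is forced to be an ordinal below $\lambda$ of $V$-cofinality greater than $\kappa_n$.

By (P1), the $\aleph_1$-closure of $\le^*$, and genericity, there is $p\in G$ with the following property. For every $n$ there is $m(n)>\max(n,\ell(p))$ such that each $p[\vec\nu]$ of length $m(n)$ decides $\dot\beta_n$. In $V$, put
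$$K=\{[h]_n:n\ge\ell(p),\ h:A_n^p\to\kappa_n\}.$$
Then $|K|\le\sum_n2^{\kappa_n}=\mu$. We show that every $\xi\in Z$ with $Y\subseteq E_\xi$ belongs to $K$.

Given such a $\xi$, choose $q\le p$ in $G$ that witnesses $\xi\in Z$ and forces $\dot\beta_k\in\dot E_\xi$ for all $k$. Put $n=\ell(q)$ and $m=m(n)$, so that $\xi\in a_n^q$. From now on we work in $V$.

Fix $\vec\sigma$ with $q\le^*p[\vec\sigma]$, and fix any $\nu_k\in A_k^q$ for $n<k<m$. For $\pi\in A_n^p$, let $b(\pi)$ be the value of $\dot\beta_n$ decided by
$$p[\vec\sigma,\ \pi,\ \nu_{n+1}\restriction a_{n+1}^p,\ \dots,\ \nu_{m-1}\restriction a_{m-1}^p].$$
For $\nu\in A_n^q$, put $q_\nu=q[\nu,\nu_{n+1},\dots,\nu_{m-1}]$. By (1), $q_\nu$ forces $\dot\beta_n=b(\nu\restriction a_n^p)$. The initial segment of $E_{\xi,n}$ specified by $q_\nu$ is $F_n^q(\xi,\nu(\xi))$. It follows that
$$b(\nu\restriction a_n^p)\in F_n^q(\xi,\nu(\xi)).\tag{2}$$
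Otherwise, appending a sufficiently large ordinal to this initial segment would give an extension of $q$ forcing $\dot\beta_n\notin\dot E_{\xi,n}$.

Each $b(\pi)$ has cofinality greater than $\kappa_n$. By separation, at most one $\tau$ satisfies $b(\pi)\in F_n^q(\xi,\tau)$. Let $h(\pi)$ be this $\tau$, or $0$ if there is none. By (2),
$$h(\nu\restriction a_n^p)=\nu(\xi)\qquad\text{for all }\nu\in A_n^q.$$
By (U1)–(U3), $\xi=[h]_n\in K$. ∎

## 4. Proof of Theorem B

Assume GCH, and fix infinite cardinals $\mu_n$ increasing to $\mu$.

### 4.1. The iteration

We define posets $\mathbb B_\gamma$ by recursion on $\gamma\le\lambda^+$. At each stage $\xi<\lambda^+$, bookkeeping supplies a $\mathbb B_\xi$-name $\langle\dot C^\xi_\delta:\delta<\lambda\rangle$ for a sequence with $\dot C^\xi_\delta\subseteq\delta$.

A condition $p\in\mathbb B_\gamma$ consists of:

- a *height* $\rho^p<\lambda$ and a set $x^p\subseteq S^\lambda_\omega\cap(\rho^p+1)$;
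- a *domain* $d^p\in[\gamma]^{\le\mu}$, and closed sets $p(\xi)\subseteq\rho^p+1$ for $\xi\in d^p$.

The restriction $p\restriction\xi$ keeps $\rho^p$ and $x^p$ and cuts the domain down to $d^p\cap\xi$. For $\xi\in d^p$, we require that $p\restriction\xi\in\mathbb B_\xi$ and that, for every $\delta\in x^p$,
$$p\restriction\xi\Vdash\text{“}\dot C^\xi_\delta\text{ is not a nice ladder on }\delta\text{ contained in }p(\xi)\text{”}.\tag{3}$$
Since $p(\xi)$ is closed, (3) is automatic when $\delta\notin p(\xi)$.

Put $q\le p$ if $\rho^q\ge\rho^p$, $d^q\supseteq d^p$, $x^q\cap(\rho^p+1)=x^p$, and $q(\xi)\cap(\rho^p+1)=p(\xi)$ for all $\xi\in d^p$.

In each of the following facts, (3) is verified by induction on the coordinate.

- **(B1)** If $q\le p\restriction\xi$ in $\mathbb B_\xi$, let $q*p$ be $q$ together with the sets $p(\zeta)$ for $\zeta\in d^p\setminus\xi$. This is a condition below $p$, since new members of $x^q$ lie above these sets. Hence $\mathbb B_\xi$ is a complete subforcing of $\mathbb B_\gamma$.
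- **(B2)** A decreasing sequence of limit length less than $\lambda$ has a *canonical lower bound*. Take the supremum of the heights, the unions of the $x$-parts and of the domains, and the closure of the union at each coordinate. Closure can add only the new height, and only if the heights are not eventually constant. In that case the new height is not in the $x$-part.
- **(B3)** We may add a new coordinate with value $\emptyset$. We may also raise the height to any larger successor ordinal and append that ordinal at a given coordinate.
- **(B4)** Two conditions with the same height and $x$-part that agree on their common domain have their union as a common extension.

Thus $\mathbb B=\mathbb B_{\lambda^+}$ is $\lambda$-closed and has size $\lambda^+$. Since $\lambda^\mu=\lambda$, the $\Delta$-system lemma and (B4) show that it is $\lambda^+$-cc. So it preserves cofinalities and GCH, and the usual bookkeeping lists every sequence of the above form in the final extension.

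For a generic $G$, let $S=\bigcup_{p\in G}x^p$ and $E_\xi=\bigcup\{p(\xi):p\in G,\ \xi\in d^p\}$. By (B3), $E_\xi$ is a club. By (3), there is no $\delta\in S$ for which $C^\xi_\delta$ is a nice ladder on $\delta$ contained in $E_\xi$. It remains to prove that $S$ is stationary.

### 4.2. Systems of conditions

Let $A\in[\lambda^+]^{<\mu}$. For $t\in{}^A2$, write $t\restriction\xi$ for $t\restriction(A\cap\xi)$. An **$A$-system** is a family $\langle p_t:t\in{}^A2\rangle$ of conditions whose domains contain $A$, such that for all $\xi$,
$$t\restriction\xi=t'\restriction\xi\quad\Longrightarrow\quad p_t\restriction\xi=p_{t'}\restriction\xi.$$
In particular, its members have a common height and a common $x$-part. The following operations produce systems.

- **(i)** *Enlarge $A$ to $A'$.* For $t\in{}^{A'}2$, take $p_{t\restriction A}$ and add the missing coordinates of $A'$ with value $\emptyset$.
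- **(ii)** *Extend along $t$.* Given $q\le p_t$, replace $p_t$ with $q$. For $t'\ne t$, replace $p_{t'}$ with $(q\restriction\xi)*p_{t'}$, where $\xi$ is the first coordinate at which $t$ and $t'$ differ.
- **(iii)** *Take limits.* Take canonical lower bounds in a decreasing sequence of $A$-systems.

To check (ii), suppose two indices agree below $\zeta$. Either both agree with $t$ below $\zeta$, or both first differ from $t$ at the same coordinate below $\zeta$. In either case the new restrictions to $\zeta$ are equal. Note also:
$$\text{in (ii), if }\zeta\in A\text{ and }t'(\zeta)\ne t(\zeta),\text{ then }p_{t'}(\zeta)\text{ is unchanged.}\tag{4}$$

### 4.3. Stationarity

Suppose $p$ forces that $\dot D$ is a club. Starting from the $\emptyset$-system $\langle p\rangle$, we perform $\omega$ rounds.

Round $n$ begins by using (i) to pass to an $A_n$-system, where $A_0\subseteq A_1\subseteq\cdots$ and $|A_n|\le\mu_n$. Let $\rho_n$ be the height of this system.

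Fix a well-order of ${}^{A_k}2$ for each $k\le n$. Enumerate ${}^{A_n}2$ as $\langle t_i:i<\eta\rangle$ in the lexicographic order of the tuples
$$(t\restriction A_0,\dots,t\restriction A_n).$$
The tuples are finite, so this is a well-order, and $\eta<\mu$. For each $k\le n$, the indices split into at most $2^{\mu_k}$ intervals on which $t_i\restriction A_k$ is constant.

At step $i$, use (ii) to extend along $t_i$. Choose the extension to force into $\dot D$ a particular ordinal above the current height and at most the new height. Use (iii) at limits, including at $\eta$ if $\eta$ is a limit. This completes the round.

Each round mentions at most $\mu$ coordinates. We can therefore choose the sets $A_n$ so that $A=\bigcup_nA_n$ contains the domain of every condition used.

Let $\delta=\sup_n\rho_n$, so $\operatorname{cf}\delta=\omega$. For $t\in{}^A2$, let $p_t^n$ be the condition indexed by $t\restriction A_n$ at the end of round $n$. Every lower bound of $\langle p_t^n:n<\omega\rangle$ forces $\delta\in\dot D$. For $\xi\in A$, let $e_t(\xi)$ be the closure of the union of the sets $p_t^n(\xi)$. It depends only on $t\restriction(\xi+1)$.

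**Lemma 9.** Suppose $\xi\in A_k$ and $t(\xi)\ne t'(\xi)$. Every $\beta\in e_t(\xi)\cap e_{t'}(\xi)$ with $\rho_k<\beta<\delta$ has cofinality at most $2^{\mu_k}$.

*Proof.* Choose $n\ge k$ with $\rho_n<\beta\le\rho_{n+1}$. The heights $\langle\rho(i):i\le\eta\rangle$ in round $n$ form a strictly increasing continuous sequence. If $\rho(i)<\beta\le\rho(i+1)$, then both sets grew at step $i$, contrary to (4).

So $\beta=\rho(i)$ for a limit $i$, and $\operatorname{cf}\beta=\operatorname{cf}i$. Both sets grew at cofinally many steps below $i$. By (4), $\langle t_{i'}(\xi):i'<i\rangle$ is not eventually constant. But if $\operatorname{cf}i>2^{\mu_k}$, one of the intervals on which $t_{i'}\restriction A_k$ is constant contains a final segment of $i$, a contradiction. ∎

Enumerate $A$ increasingly as $\langle\xi_i:i<\theta\rangle$, so $\theta<\lambda$, and put $\xi_\theta=\lambda^+$. We recursively choose $t\restriction\xi_i$ and a decreasing sequence of conditions $q_i\in\mathbb B_{\xi_i}$, for $i\le\theta$, such that
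$$\delta\in x^{q_i}\qquad\text{and}\qquad q_i\le p_t^n\restriction\xi_i\ \text{ for all }n.$$
This makes sense because $p_t^n\restriction\xi_i$ depends only on $t\restriction\xi_i$.

Let $q_0$ have height $\delta$ and empty domain. Its $x$-part consists of $\delta$ and the union of the $x$-parts constructed above. At limit stages use (B2), recalling that the domain of each $p_t^n$ is contained in $A$.

At a successor step, put $\xi=\xi_i$. By $\lambda$-closure, extend $q_i$ to some $q'\in\mathbb B_\xi$ that decides $\dot C^\xi_\delta$, say as $C$. The two choices of $t(\xi)$ give two sets $e_t(\xi)$. By Lemma 9, no nice ladder on $\delta$ is contained in both. Choose $t(\xi)$ so that $C$ is not a nice ladder on $\delta$ contained in $e_t(\xi)$. Let $q_{i+1}$ be $q'$ together with the value $e_t(\xi)$ at $\xi$.

Requirement (3) holds at $\delta$ by this choice. It holds below $\delta$ because $q'\le p_t^n\restriction\xi$ for all $n$, and it is automatic above $\delta$. This completes the recursion.

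The condition $q_\theta$ extends $p$ and forces $\delta\in\dot S\cap\dot D$. Hence $S$ is stationary, and Theorem B is proved. ∎

## 5. Proof of Proposition C

We use standard consequences of Jensen's covering theorem. If $0^\#$ does not exist, then:

- there is a family $\{x_\alpha:\alpha<\lambda\}$ cofinal in $([\lambda]^{\aleph_0},\subseteq)$;
- there is a $\square_\mu$-sequence $\langle D_\delta\rangle$ all of whose members have order type less than $\mu$.

The use of square below follows the arguments of Zeman and Rinot for diamond; see [R].

Fix infinite cardinals $\mu_m$ increasing to $\mu$. Write each $\gamma<\lambda$ as an increasing union $\bigcup_mB(\gamma,m)$ with $|B(\gamma,m)|\le\mu_m$. For $\delta\in S^\lambda_\omega$, put
$$X_{\delta,m}=\bigcup\{x_\alpha:\alpha\in B(\gamma,m),\ \gamma\in D_\delta\}.$$
Say that $(\delta,m)$ *catches* a club $E$ if $|D_\delta|\le\mu_m$ and $X_{\delta,m}\cap E$ contains a nice ladder on $\delta$. In that case $|X_{\delta,m}|\le\mu_m$.

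We first show that every club $E$ is caught. For $\epsilon<\lambda$, choose $\alpha(\epsilon)$ such that $(x_{\alpha(\epsilon)}\cap E)\setminus\epsilon$ is rich. Take $\beta$ of cofinality $\omega_1$ closed under $\epsilon\mapsto\max(\alpha(\epsilon),\sup x_{\alpha(\epsilon)})$. For $\epsilon<\beta$, choose $\gamma(\epsilon)\in D_\beta$ above this maximum.

For some $m$, cofinally many $\epsilon<\beta$ satisfy $\alpha(\epsilon)\in B(\gamma(\epsilon),m)$. Among these, choose $\epsilon_0,\epsilon_1,\dots$ with $\epsilon_i<\gamma(\epsilon_i)<\epsilon_{i+1}$, and let $\delta$ be their supremum. Then $D_\delta=D_\beta\cap\delta$, so $X_{\delta,m}\cap E$ has rich intersection with each interval $[\epsilon_i,\epsilon_{i+1})$. After increasing $m$ if necessary, $(\delta,m)$ catches $E$.

A single $m$ works for all clubs, since otherwise we could intersect countably many counterexamples. Fix such an $m$. For each club $E$, choose a nice ladder $C_\delta^E\subseteq X_{\delta,m}\cap E$ on $\delta$ whenever $(\delta,m)$ catches $E$. At other $\delta$, choose any nice ladder if there is one. There is one for all but nonstationarily many $\delta\in S^\lambda_\omega$.

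Suppose that none of these sequences guesses clubs. Then there is a decreasing sequence of clubs $\langle E_i:i\le\mu_m^+\rangle$ such that $E_{i+1}$ contains no $C_\delta^{E_i}$. Choose $\delta$ such that $(\delta,m)$ catches the last of these clubs. It then catches every $E_i$, so $\langle X_{\delta,m}\cap E_i:i<\mu_m^+\rangle$ is strictly decreasing. This contradicts $|X_{\delta,m}|\le\mu_m$. ∎
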